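\documentclass[aps,prd,eqsecnum,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\nq}{\mathfrak{q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eq}[1]{Eq.~(\ref{eq:#1})}
\newcommand{\sect}[1]{Sec.~\ref{sec:#1}}
\newcommand{\appen}[1]{Appendix~\ref{sec:#1}}

\begin{document}

\title{Missing states and level ordering in the AdS soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Natsuume and Okamura found numerically that the low-lying normal modes of the AdS$_5$ soliton are ordered by spin and by $S^1$ momentum once certain pole-skipping points are counted as ``missing states.'' We prove this for every level, every $S^1$ momentum $q_z$, and every bulk dimension $d+1\geq4$, and we show that no other state is missing. The ordering is part of a stronger property: the gravitational vector tower interlaces with both the scalar tower and the tensor tower. The relative order of the scalar and tensor towers is governed by the butterfly velocity $v_B$. The $(n+1)$th scalar mass always lies between the $n$th tensor mass and $q_z/v_B$, and the two levels cross exactly once, on the cone $m=q_z/v_B$. The proofs use a scalar master variable which obeys a regular Sturm-Liouville problem in $m^2$, and a fourth-order equation which links the three towers.
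\end{abstract}

\maketitle

\section{Introduction}

Holographic Green's functions have special points in momentum space where a line of poles meets a line of zeros. This is known as pole-skipping \cite{GSS,BLL,BDGL,BDV}. In the sound channel of a black hole, one such point encodes the Lyapunov exponent and the butterfly velocity $v_B$.

Most of these points have unphysical momenta. The AdS soliton \cite{Witten,HM} provides an exception, because the double Wick rotation turns a Matsubara frequency into a real momentum $q_z$ along a compact circle \cite{NO1}. Natsuume and Okamura \cite{NO2} computed the first four normal modes of the AdS$_5$ soliton for the first four values of $q_z$. In their table the mass does not always grow with $q_z$ or with the spin. Both irregularities go away if the ``hydrodynamic'' and ``chaotic'' pole-skipping points are inserted as missing states.

A finite table leaves several questions open. The pattern could fail at higher levels, at larger momenta, or in other dimensions. There could also be further missing states, since some pole-skipping points are invisible to a near-horizon analysis \cite{Natsuume}. In this paper we settle these questions and show that \textit{with the missing states included, the towers of adjacent spin interlace at every level, for every $q_z$ and in every dimension.}

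We also find a feature which lies outside the range of the table. There, the $(n+1)$th scalar level is always just below the $n$th tensor level. This order is reversed at large $q_z$, and the reversal happens exactly at $m=q_z/v_B$. So the butterfly velocity appears in the spectrum through states which are present, and not only through one which is absent.

The modes with $q_z=0$ have been studied for a long time as holographic glueballs \cite{Csaki,CM,BMT1,BMT2}. Two earlier analytic results are closest to ours. Brower, Mathur, and Tan \cite{BMT1} proved by a variational argument that the lightest vector is heavier than the lightest tensor at $q_z=0$. Constable and Myers \cite{CM} observed that at $q_z=0$ the scalar and tensor potentials differ by a single term, and they argued that $m^2>0$ for $q_z\neq0$ as well. We are not aware of an earlier proof of level ordering for $q_z\neq0$.

The main difficulty is the gravitational scalar mode. Its standard master equations \cite{KS,KI} depend nonlinearly on $m^2$, and they have a singular point whose position depends on $m^2$. We remove this difficulty in \sect{spectrum}, where the results are also stated. The missing states are treated in Secs.~\ref{sec:skip} and \ref{sec:at}, and the ordering is proved in \sect{order}.

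\section{Preliminaries}

\subsection{The AdS soliton}

For $d\geq3$, the AdS$_{d+1}$ soliton is
\begin{align}
ds^2=\frac{1}{x^2}\left(dy^idy_i+f\,dz^2+\frac{dx^2}{f}\right),\qquad f=1-x^d ,
\end{align}
where $y^i$ are coordinates on $\mathbb{R}^{1,d-2}$. The boundary is at $x=0$ and the tip is at $x=1$. The period of $z$ is $l=4\pi/d$. We use the abbreviations
\begin{align}
N=d-1,\qquad \kappa=\frac{2\pi}{l}=\frac d2,\qquad a=d-3,\qquad X=x^{d-2}.
\end{align}
Perturbations are proportional to $e^{ip_iy^i+iq_zz}$, and we write
\begin{align}
\mu=m^2=-p^2,\qquad k=|q_z|=\kappa\nq .
\end{align}
Physically $\nq$ is an integer. We allow
\begin{align}
\nq=0\quad\text{or any real }\nq\geq1 .
\end{align}
For $d=4$, the variables of Ref.~\cite{NO2} are $u=x^2$, $\nq_z=\nq$, and $m_3^2=\mu$.

The corresponding black hole has $v_B^2=d/[2(d-1)]=\kappa/N$ \cite{SS}. Two values of $\mu$ will be important:
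\begin{align}
\mu_*=\frac{\kappa^2}{v_B^2}=N\kappa,\qquad \mu_B=\frac{k^2}{v_B^2}=\frac{Nk^2}{\kappa}.
\end{align}
The chaotic pole-skipping point is $(\nq,\mu)=(1,\mu_*)$, and the hydrodynamic one is $(0,0)$.

\subsection{Boundary condition}

We use the boundary conditions of Ref.~\cite{NO2}. A master field $Z$ is \textit{regular} if $Z=O(f^{\nq/2})$ at the tip. The exponents at the tip change in two cases. For the gravitational vector and Maxwell scalar modes at $\nq=0$, regularity means $Z=O(f)$. For the gravitational scalar mode at $\mu=\mu_B$, the regular solution is defined by continuity in $\mu$ at fixed $\nq$.

Near $x=0$, $Z$ has a source $A=Z(0)$ and a response $B$, and we normalize the Green's function as $G^R=B/A$. A solution with $A=0$ is \textit{source-free}. A normal mode is a nonzero solution which is both regular and source-free.

\subsection{Counting normal modes}\label{sec:SL}

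We will reduce each mode to an equation
\begin{align}
-(\rho fu')'+\rho Wu=\mu\rho u,\qquad '=\partial_x ,
\label{eq:SL}
\end{align}
with $\rho>0$ on $(0,1)$. The end points will be regular or regular singular, with real exponents independent of $\mu$. At the tip we take the principal (less singular) solution. At $x=0$ we take the principal solution or the Neumann condition. Such a problem is self-adjoint, and its spectrum is discrete, simple, and bounded below. We use the following standard facts \cite{Weidmann}.
\begin{enumerate}
\item[(i)] The number of eigenvalues below $\mu$ equals the number of zeros in $(0,1)$ of the source-free solution. The $n$th eigenfunction ($n=0,1,\dots$) has $n$ zeros.
\item[(ii)] Each eigenvalue increases strictly when $W$ is increased.
\item[(iii)] Let $u$ solve \eq{SL} with $W$ replaced by $W+\delta$, where $\delta>0$, on $r$ disjoint intervals. Suppose that at each end of each interval, $u$ vanishes or obeys the boundary condition of the problem with finite energy. Then \eq{SL} has at least $r$ eigenvalues below $\mu$. This is the min-max principle, with the $r$ pieces of $u$ as trial functions.
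\end{enumerate}
We also use the following change of variable. If $(\rho g^2fY')'=\rho g^2(W-\mu)Y$, then $u=gY$ obeys \eq{SL} with $W$ replaced by $W+\delta$, where
\begin{align}
\delta=\frac{(\rho fg')'}{\rho g}.
\label{eq:delta}
\end{align}

\section{The spectrum}\label{sec:spectrum}

\subsection{Master equations}

The master equations are the double Wick rotation of those of Kovtun and Starinets \cite{KS}, whose gravitational equations were extended to general $d$ in Ref.~\cite{Morgan}. Define
\begin{align}
L_b=-x^{-b}\partial_x\,x^bf\,\partial_x+\frac{k^2}{f}\qquad\text{on }L^2(x^bdx).
\end{align}
We set $b=N$ for gravity and $b=a$ for the Maxwell field.

\subsubsection{Gravitational tensor and Maxwell vector}
These obey
\begin{align}
L_{-b}Z=\mu Z,\qquad Z\sim A+Bx^{b+1}.
\end{align}
For $d=3$ there is no tensor polarization, and ``tensor'' means the massless scalar field.

\subsubsection{Gravitational vector and Maxwell scalar}
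These obey
\begin{align}
\left(\frac{fZ'}{x^b(k^2-\mu f)}\right)'=\frac{Z}{x^bf},\qquad Z\sim A+Bx^{b+1}.
\label{eq:vector}
\end{align}

\subsubsection{Gravitational scalar}
Let
\begin{align}
\sigma=Nf+\kappa x^d,\qquad \Delta=Nk^2-\mu\sigma=\kappa(\mu_B-\mu)-\tfrac12(d-2)\mu f .
\end{align}
Then $Z\sim A+Bx^d$ obeys\footnote{This reduces to the equation of Ref.~\cite{NO2} for $d=4$ and to Eq.~(3.15) of Ref.~\cite{Love} for $k=0$. We show below that it is equivalent to the Kodama-Ishibashi equation. It agrees with Eq.~(3.22) of Ref.~\cite{Morgan} except in the coefficients called $X$ and $Y_4$ there, which we read as misprints.}
\begin{align}
\left(\frac{fZ'}{x^N\Delta^2}\right)'=\frac{1}{x^N\Delta^2}\left[\frac{k^2}{f}-\mu+\frac{d^2(d-2)\mu x^{2N}}{2\Delta}\right]Z .
\label{eq:scalar}
\end{align}

\subsection{Methods}\label{sec:methods}

Equation~(\ref{eq:vector}) is solved by \cite{KI,Morgan}
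\begin{align}
Z=x^bf\psi',\qquad L_b\psi=\mu\psi .
\label{eq:psi}
\end{align}
This map is one-to-one unless $k=\mu=0$. The source-free condition is $x^b\psi'\to0$.

For the scalar mode, define
\begin{align}
Q=k^2-\kappa X\sigma,\qquad \Lambda=\mu_*X-\mu,\qquad U=\frac{k^2-\kappa^2x^{2N}}{f},\qquad c=(d-2)\mu_* .
\end{align}
These satisfy
\begin{align}
Q'=-cx^af,\qquad \Lambda'=cx^a,\qquad Q+f\Lambda=f(U-\mu),\qquad \mu Q+k^2\Lambda=\kappa X\Delta .
\label{eq:ids}
\end{align}
Consider the first-order system for $(\Phi,H)$
\begin{align}
\Phi'=-\frac{\Lambda P}{x^af^2},\qquad H'=\frac{QP}{x^af^2},\qquad cP:=Q\Phi+\Lambda H .
\label{eq:system}
\end{align}
It has no singular point in $(0,1)$, and it implies $P'=x^a(H-f\Phi)$. For constants $\alpha,\beta$, set $Y=\alpha H-\beta\Phi$ and $\xi=\alpha Q+\beta\Lambda$. Then $x^af^2Y'=\xi P$ and $\xi P'-\xi'P=x^a(Q+f\Lambda)Y$, so
\begin{align}
\left(\frac{x^af^2}{\xi^2}Y'\right)'=\frac{x^af}{\xi^2}(U-\mu)Y .
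\label{eq:family}
\end{align}
Three members of this family are useful.
\begin{enumerate}
\item The choice $(\alpha,\beta)=(\mu,k^2)$ gives $\xi=\kappa X\Delta$. Apply \eq{delta} with $\rho=x^{-N}\Delta^{-2}$ and $g=\sqrt f$, for which $\delta=\kappa^2x^{2N}/f+dx^N\Delta'/\Delta$. One finds that
\begin{align}
Z=\frac{\sqrt f}{\mu_*}\,(k^2\Phi-\mu H)
\label{eq:Z}
\end{align}
obeys \eq{scalar}. The map $(\Phi,H)\mapsto Z$ is one-to-one unless $k=\mu=0$.
\item The choice $\xi=\Lambda$ gives, for $\Psi=\sqrt f\,\Phi$,
\begin{align}
\left(\frac{x^af\Psi'}{\Lambda^2}\right)'=\frac{x^a}{\Lambda^2}\left[\frac{k^2}{f}-\mu+\frac{d(d-2)\mu X}{\Lambda}\right]\Psi .
\label{eq:KI}
\end{align}
This is the Kodama-Ishibashi equation \cite{KI} in the form used in Ref.~\cite{He}.
\item The choice $\xi=Q$ gives
\begin{align}
-(\rho fH')'+\rho UH=\mu\rho H,\qquad \rho=\frac{x^af}{Q^2}.
\label{eq:H}
\end{align}
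\end{enumerate}
The last equation is linear in $\mu$. The function $Q$ decreases from $k^2$ at $x=0$ to $k^2-\kappa^2$ at $x=1$. It therefore has no zero in $(0,1)$ when $\nq=0$ or $\nq\geq1$. So \eq{H} is of the form (\ref{eq:SL}) for every physical momentum.

Next we translate the boundary conditions. At $x=0$, either $Q$ or $\Lambda$ is nonzero, so $H$ or $\Phi$ has the exponents $0$ and $1-a$. Hence $P(0)$ is finite and $X\Phi,XH\to0$. The definition of $P$ can be written as
\begin{align}
(d-2)P=Z/\sqrt f+X(H-\sigma\Phi/N),
\label{eq:PZ}
\end{align}
so $A=(d-2)P(0)$. Thus the source-free condition is $x^aH'\to0$ for $k>0$, and it is $H(0)=0$ for $k=0$. We normalize the source-free solution by
\begin{align}
(\Phi,H)(0)=(\mu,k^2).
\label{eq:norm}
\end{align}
Then, as $x\to0$,
\begin{align}
P\simeq\frac{k^2-\mu}{d-2}X,\qquad Z\simeq-\frac{(k^2-\mu)^2}{d(d-2)}x^d .
\label{eq:near0}
\end{align}

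At the tip, the exponents of $H$ in powers of $f$ are $(-1\pm\nq)/2$ for $\nq\neq1$. For $\nq=1$, $Q$ has a double zero at the tip, and the exponents are $0$ and $3$. In every case the principal solution has
\begin{align}
\Phi,H=O(f^{(\nq-1)/2}),\qquad P=O(f^{(\nq+1)/2}),
\label{eq:near1}
\end{align}
so it gives the regular $Z$. The scalar normal modes are therefore the eigenvalues of \eq{H}.

\subsection{Results}\label{sec:results}

Denote the values of $\mu$ for the gravitational scalar, vector, and tensor modes by $S_n,V_n,T_n$, and those for the Maxwell scalar and vector modes by $s_n,v_n$. Each list starts at $n=0$ and is increasing. Following Ref.~\cite{NO2}, the lists include the missing states
\begin{align}
S_0=V_0=s_0=0\quad(\nq=0),\qquad S_0=\mu_*\quad(\nq=1).
\label{eq:missing}
\end{align}
The following statements hold for all $d\geq3$, all $n\geq0$, and all allowed $\nq$.
\begin{enumerate}
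\item \textit{Missing states.} Every normal mode has real $\mu>k^2$ and is a simple pole of $G^R$ with positive residue. The points (\ref{eq:missing}) are not normal modes, they lie below all normal modes of their tower, and $G^R$ is $0/0$ nowhere else. For $\nq>1$,
\begin{align}
\mu_*<S_0<\mu_B .
\label{eq:S0}
\end{align}
\item \textit{Momentum.} Each of $S_n,V_n,T_n,s_n,v_n$ increases strictly with $\nq$.
\item \textit{Spin.} The towers interlace:
\begin{align}
S_n<V_n<S_{n+1},\qquad V_n<T_n<V_{n+1},\qquad s_n<v_n<s_{n+1}.
\label{eq:interlace}
\end{align}
The only exception is $S_0=V_0=0$ at $\nq=0$.
\item \textit{Butterfly cone.} Either $S_{n+1}$ lies strictly between $T_n$ and $\mu_B$, or all three are equal. For each $n$, equality holds at exactly one real value $\nq_n>1$, and
\begin{align}
\mu_B<S_{n+1}<T_n\quad(\nq<\nq_n),\qquad T_n<S_{n+1}<\mu_B\quad(\nq>\nq_n).
\label{eq:cone}
\end{align}
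\end{enumerate}
Result 2 and the inequalities $S_n<V_n<T_n$, $s_n<v_n$ are the pattern seen in Ref.~\cite{NO2}. The other statements can be compared with the same table. For example, for $d=4$ and $\nq=2$ one has $\mu_*=6$ and $\mu_B=24$, and the table gives
\begin{align}
(S_0,V_0,S_1,T_0,V_1)=(20.27,\ 28.04,\ 40.32,\ 42.36,\ 56.20).
\end{align}

\section{Pole-skipping}\label{sec:skip}

The eigenvalues of $L_{\pm b}$ exceed $k^2$, except for $\psi=1$ at $k=0$. For $\nq\geq1$ one has $U>k^2$ on $(0,1)$, so the same bound holds for \eq{H}. The scalar mode at $\nq=0$ is treated in \sect{hydro}.

Let $u_0$ be an eigenfunction of \eq{SL} with eigenvalue $\mu_0$. Let $u$ be the regular solution at a nearby $\mu$, normalized so that $u\to u_0$ as $\mu\to\mu_0$. Green's identity gives
\begin{align}
\rho f\,(u_0u'-uu_0')\big|_{x=0}=(\mu-\mu_0)\int_0^1\rho\,u_0u\,dx .
\label{eq:Green}
\end{align}
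The left side is proportional to the source. For example, for \eq{H} with the normalization (\ref{eq:norm}), it gives
\begin{align}
A\simeq(d-2)(\mu-\mu_0)\|H\|^2,
\label{eq:AS}
\end{align}
both for $k>0$ and for $k=0$. Here $\|u\|^2=\int\rho u^2dx$. Writing $G^R\simeq r/(\mu_0-\mu)$, one finds
\begin{subequations}
\label{eq:residues}
\begin{align}
r&=\frac{b+1}{\|Z\|^2}&&\text{(tensor, Maxwell vector; $Z\simeq x^{b+1}$)},\\
r&=\frac{\mu_0-k^2}{(b+1)\|\psi\|^2}&&\text{(vector, Maxwell scalar; $\psi(0)=1$)},\\
r&=\frac{(\mu_0-k^2)^2}{d(d-2)^2\|H\|^2}&&\text{(scalar)}.
\end{align}
\end{subequations}
All residues are positive for $\mu_0>k^2$.

For $G^R$ to be $0/0$, the regular $Z$ must fail to be a nonzero solution which depends continuously on $(\nq,\mu)$. Indeed, a nonzero regular solution with $A=0$ is a normal mode and has $B\neq0$. The regular solution of $L_{\pm b}$ is continuous in $(\nq,\mu)$. So is the regular solution of \eq{system} whenever $Q(1)\neq0$ or $\Lambda(1)\neq0$, because then $H$ or $\Phi$ obeys \eq{family} with the exponents $(-1\pm\nq)/2$. Only two possibilities remain:
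\begin{enumerate}
\item The map (\ref{eq:psi}) or (\ref{eq:Z}) degenerates. This requires $k=\mu=0$, which is the hydrodynamic point.
\item $Q(1)=\Lambda(1)=0$. This requires $k=\kappa$ and $\mu=\mu_*$, which is the chaotic point.
\end{enumerate}

To count scalar modes we introduce a phase. For real $\mu>0$, write the source-free solution as $(\Phi,H)=R(\sin\theta,\cos\theta)$, with $\theta(0)=\theta_0\in(0,\pi/2]$. Equation~(\ref{eq:system}) gives
\begin{align}
\theta'=-\frac{(Q\sin\theta+\Lambda\cos\theta)^2}{c\,x^af^2},
\label{eq:theta}
\end{align}
so $\theta$ decreases strictly. It has a finite limit $\theta(1)$, since $H$ has finitely many zeros. The zeros of $\Phi$, $H$, and $Z$ are the points where $\theta$ equals $0$, $\pi/2$, and $\theta_0$ modulo $\pi$, respectively.

\section{At pole-skipping points}\label{sec:at}

We now show that there is no normal mode at or below a missing state. For $d=4$, the absence of a mode at the points themselves was shown in Ref.~\cite{NO2} from explicit solutions.

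\subsection{Hydrodynamic point}\label{sec:hydro}

For $k=0$ and $b\geq0$, the lowest eigenvalue of $L_b$ is zero, with $\psi=1$. It gives $Z=0$. The source-free solution of \eq{vector} in the limit $\mu\to0$ is $Z=x^{b+1}$, which is not regular. Thus $V_n$ and $s_n$, \textit{including} the missing states, are exactly the eigenvalues of $L_N$ and $L_a$.

For the scalar mode at $k=\mu=0$, the regular solution of \eq{H} is
\begin{align}
H=\frac{1+\frac12(d-2)x^d}{\sqrt f},\qquad \rho fH'=\frac{\sqrt f}{\kappa\sigma}.
\end{align}
It has no zero in $[0,1)$. By (i) with the two ends exchanged, all eigenvalues are positive.

\subsection{Chaotic point}\label{sec:chaos}

Let $\nq\geq1$ and $\mu=\mu_*$, so that $\Lambda<0$ on $(0,1)$. For the source-free solution, define
\begin{align}
\zeta=\frac{P}{X\sqrt f},\qquad \eta=\zeta+\frac{\sqrt f\,\Phi}{N}.
\label{eq:etazeta}
\end{align}
By \eq{near0}, $\eta(0)=(Nk^2-\mu)/[N(d-2)]$, which is positive here. At a zero of $\eta$, Eqs.~(\ref{eq:rel1}) and (\ref{eq:rel2}) of \appen{coupled} give
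\begin{align}
x\Lambda f\eta'=\left(Nk^2-\mu f-\frac{\mu^2x^2}{N}\right)\zeta=N(k^2-\kappa f-\kappa^2x^2)\,\zeta .
\label{eq:barrier}
\end{align}
The last bracket is positive on $(0,1)$, because $k\geq\kappa$ and $1-x^d<\kappa(1-x^2)$.

We claim that $\eta$ and $\Phi$ stay positive on $(0,1)$. Consider the first point where one of them vanishes.
\begin{enumerate}
\item If $\Phi=0$ there, then $\theta=0$ and $H>0$. So $cP=\Lambda H<0$ and $\eta<0$, a contradiction.
\item If $\eta=0$ and $\Phi>0$, then $\zeta<0$. So \eq{barrier} gives $\eta'>0$, again a contradiction.
\end{enumerate}
Hence $0<\theta<\theta_0$, and $H$ has no zero. By (i), no eigenvalue lies below $\mu_*$.

The value $\mu_*$ is not an eigenvalue either. For $\nq=1$, the regular solution has $H=O(f^3)$ and $\Phi(1)\neq0$. This would need $\theta(1)=\pi/2$ modulo $\pi$, whereas $0\leq\theta(1)<\pi/2$. For $\nq>1$, the regular solution has $P\simeq-fH/(k+\kappa)$ and $\Phi=O(fH)$. This would make $\eta$ negative near the tip.

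The upper bound in \eq{S0} is proved in \sect{count}, and it completes Result 1. The two bounds force $S_0\to\mu_*$ as $\nq\to1^+$. The limiting source-free solution is not the regular one, so $H(1)\neq0$ and $\|H\|=\infty$. By Fatou's lemma and \eq{residues}, the residue of $S_0$ tends to zero. The chaotic missing state is therefore the end point of the lowest scalar branch.

\section{Level ordering}\label{sec:order}

Let $\cN_S(\mu)$ be the number of $S_n<\mu$, missing states included, and define $\cN_T(\mu)$ in the same way.

\subsection{Counting with missing states}\label{sec:count}

Let $\mu>\mu_*$. Since $f^{-2}$ is not integrable, \eq{theta} requires $Q\sin\theta+\Lambda\cos\theta=0$ at the tip. So $\theta(1)=\theta_1$ modulo $\pi$, where
\begin{align}
(\sin\theta_1,\cos\theta_1)\propto(\mu-\mu_*,\,k^2-\kappa^2),\qquad 0<\theta_1<\pi .
\end{align}
Suppose $H$ has $j$ zeros, so that $j$ normal modes lie below $\mu$. Then $-\pi/2\leq\theta(1)+j\pi<\pi/2$. For $\nq>1$ one has $\theta_1<\pi/2$, so $\theta(1)=\theta_1-j\pi$. For $\nq=0,1$ one has $\theta_1\geq\pi/2$, so $\theta(1)=\theta_1-(j+1)\pi$. In all cases
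\begin{align}
\theta(1)=\theta_1-\pi\,\cN_S(\mu).
\label{eq:winding}
\end{align}
This explains why the missing states must be counted: the phase winds as if they were present.

Since $\sin(\theta_0-\theta_1)$ has the sign of $\mu_B-\mu$, \eq{winding} gives the number of zeros in $(0,1)$:
\begin{align}
\Phi:\ \cN_S(\mu),\qquad\quad
Z:\ \begin{cases}\cN_S(\mu)&(\mu<\mu_B),\\ \cN_S(\mu)-1&(\mu\geq\mu_B).\end{cases}
\label{eq:zeros}
\end{align}
For $\nq=0$, the count for $Z$ holds for all $\mu>0$, since $Z\propto\sqrt fH$. For $\nq>1$ and $\mu=\mu_B$, we have $\theta(1)<\theta_0=\theta_1$. So $\cN_S(\mu_B)\geq1$, which is the upper bound in \eq{S0}.

\subsection{Dependence on the momentum}

For $T_n,V_n,s_n,v_n$, Result 2 follows from (ii), because $k$ enters $L_{\pm b}$ only through $k^2/f$.

For the scalar mode, let $k<\tilde k$ and $\mu=S_n(\tilde k)$. If $\mu=\mu_*$, then $n=0$ and $k=0$, and the claim is $0<\mu_*$. Otherwise $\mu>\mu_*$, so $\Lambda$ has no zero in $[0,1]$. Freeze $\mu$ in $\Lambda$ and in the last term of \eq{KI}. The result is a problem of the form (\ref{eq:SL}), with the condition $x^a\Psi'\to0$, in which $k$ enters only through $k^2/f$.

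By \eq{zeros}, $\mu$ is the $n$th eigenvalue of this problem at $\tilde k$. By (ii), at least $n+1$ eigenvalues lie below $\mu$ at $k$. Then (i) and \eq{zeros} give $\cN_S(\mu)\geq n+1$ at $k$. Hence $S_n(k)<S_n(\tilde k)$.

\subsection{Vector and tensor}\label{sec:VT}

Let $0\leq b\leq N$. We show that the spectra of $L_b$ and $L_{-b}$ interlace, which gives the last two relations in \eq{interlace}.
\begin{enumerate}
\item Let $Z$ be the $n$th eigenfunction of $L_{-b}$. By \eq{delta}, $u=x^{-b}Z$ obeys $(L_b+\delta)u=\mu u$ with $\delta=b(f/x^2+dX)$. It has $n+1$ nodal intervals. For $b>0$, (iii) shows that the $n$th eigenvalue of $L_b$ is below $\mu$. For $b=0$, this is the usual strict inequality between Neumann and Dirichlet eigenvalues.

\item Let $\psi$ be the $(n+1)$th eigenfunction of $L_b$, and let $Z=x^bf\psi'$. For $k>0$, $\psi$ vanishes at the tip and at $n+1$ interior points, so $Z$ has at least $n+1$ interior zeros. They lie in the region $\mu f>k^2$, because outside this region $\psi Z$ increases to zero at the tip. For $k=0$, $Z$ has at least $n$ interior zeros and vanishes at the tip. Since $Z(0)=0$, we get $n+1$ nodal intervals in both cases.

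On these intervals take $g=(\mu f-k^2)^{-1/2}$ and $u=gZ$. Equations~(\ref{eq:vector}) and (\ref{eq:delta}) give $(L_{-b}+\delta)u=\mu u$ with
\begin{align}
\delta=\frac{\kappa\mu x^b}{g}\left[\frac{x^{N-b}f}{(\mu f-k^2)^{3/2}}\right]'>0 .
\end{align}
The sign holds because $f(\mu f-k^2)^{-3/2}$ is a decreasing function of $f$. For $k=0$, $u=O(\sqrt f)$ at the tip, which has finite energy. By (iii), the $n$th eigenvalue of $L_{-b}$ is below $\mu$.
\end{enumerate}
The second step, which compares the derivative of one eigenfunction with another potential, is modeled on the level-ordering method of Ref.~\cite{BGM}.

We also need a simple bound. For $k>0$, expanding $\int x^Nf(\psi'+kx\psi/f)^2dx\geq0$ gives $V_0>dk$. In particular,
\begin{align}
T_0>V_0>\mu_*\qquad(\nq=1).
\label{eq:Hardy}
\end{align}

\subsection{Scalar and tensor}\label{sec:ST}

Apply \eq{delta} to \eq{scalar} with $\rho=x^{-N}$ and $g=1/\Delta$. Using $\Delta'=(d-2)\kappa\mu x^N$, one finds that $u=Z/\Delta$ obeys
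\begin{align}
(L_{-N}+\delta)u=\mu u,\qquad \delta=d^2(d-2)\kappa\,\frac{\mu(\mu_B-\mu)\,x^{2N}}{\Delta^2}.
\label{eq:ST}
\end{align}
For $k=0$ this is the relation noted in Ref.~\cite{CM}. For $k>0$, the extra term changes sign on the butterfly cone. Let $\mu=S_{n+1}$.
\begin{enumerate}
\item Suppose $\mu>\mu_B$. Then $\Delta<0$ on $[0,1]$, and $\delta$ is bounded and negative. By \eq{zeros}, $u$ has $n$ zeros. So $\mu$ is the $n$th eigenvalue of $L_{-N}+\delta$, and $\mu<T_n$ by (ii).

\item Suppose $\mu=\mu_B$, which requires $\nq>1$. Then $\delta=0$ and $u=O(f^{\nq/2-1})$. This excludes the singular behavior $f^{-\nq/2}$. So $u$ is a tensor eigenfunction with $n$ zeros, and $\mu=T_n$.

\item Suppose $\mu<\mu_B$, which requires $\nq>1$ and $\mu>\mu_*$. Now $Z$ has $n+1$ zeros. The region $\Delta\geq0$ is an interval adjacent to the tip, and on it
\begin{align}
Nf(U-\mu)=\Delta+\kappa x^d(\mu-\mu_*X)>0 .
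\end{align}
By \eq{H}, $\rho fHH'=HP/Q$ increases to zero on this interval, so $HP<0$ there. The identity $QZ/\sqrt f=(d-2)k^2P-X\Delta H/N$ then shows that $Z\neq0$ there. Thus all the zeros lie in the region $\Delta<0$. Together with $x=0$ they bound $n+1$ intervals on which $\delta>0$, and $T_n<\mu$ by (iii).
\end{enumerate}
This proves the first statement of Result 4.

The ratio $T_n/k^2$ is the $n$th eigenvalue of $k^{-2}L_{-N}|_{k=0}+1/f$, so it is continuous and strictly decreasing in $k>0$. It exceeds $1/v_B^2$ at $\nq=1$ by \eq{Hardy}. It tends to $1<1/v_B^2$ as $k\to\infty$, as one sees from trial functions supported near $x=0$. So $T_n=\mu_B$ at exactly one $\nq_n>1$, and \eq{cone} follows.

\subsection{Scalar and vector}\label{sec:SV}

It remains to prove $S_n<V_n<S_{n+1}$. Write $L=L_N$ for the vector operator, and consider
\begin{align}
K(\mu)=(L-\mu)^2-2d\mu X .
\label{eq:K}
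\end{align}
For real $\mu$, this operator is self-adjoint on the domain of $L^2$, is bounded below, and has compact resolvent. Let $\nu(\mu)$ be the number of its negative eigenvalues. The vector eigenfunction is a negative direction of $K(V_n)$ when $V_n>0$. Hence
\begin{align}
\nu(\mu)\geq1\qquad\text{for }\mu\text{ near }V_n>0 .
\label{eq:nu1}
\end{align}

The zero modes of $K$, on the other hand, come from the scalar and tensor towers. Let $e_S(\mu)$ be $1$ if $\mu$ is one of the $S_n$ and $0$ otherwise, and define $e_T$ in the same way. In Appendices~\ref{sec:coupled} and \ref{sec:slopes} we prove the following for $\mu>0$.
\begin{enumerate}
\item[(a)] $\dim\ker K(\mu)\leq e_S+e_T$.
\item[(b)] If $\mu=T_n<\mu_B$, there is a zero mode $\eta$ with $\langle\eta,\partial_\mu K\,\eta\rangle>0$.
\item[(c)] If $\mu=S_n>\mu_B$, there is a zero mode $\eta$ with $\langle\eta,\partial_\mu K\,\eta\rangle>0$.
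\end{enumerate}

We now count crossings, as in the theory of spectral flow \cite{RS}. The family $K(\mu)$ is analytic with a fixed domain. So the eigenvalues which pass through zero form $\dim\ker K$ analytic branches, and their slopes are the eigenvalues of $\partial_\mu K$ restricted to the kernel (Chap.~VII of \cite{Kato}). As $\mu$ increases, a branch with positive slope lowers $\nu$ by one, and any other branch raises it by at most one. The jump of $\nu$ is therefore at most $e_S-e_T$ below $\mu_B$, and at most $e_T-e_S$ above $\mu_B$. We claim that, for $\mu$ not in the scalar or tensor tower,
\begin{subequations}
\begin{align}
\nu&\leq\cN_S-\cN_T&&(0<\mu<\mu_B),\label{eq:below}\\
\nu&\leq2+\cN_T-\cN_S&&(\mu>\mu_B).\label{eq:above}
\end{align}
\end{subequations}
The first inequality holds because $K(0)=L^2$ is strictly positive for $k>0$. For the second, it is enough to check it just above $\mu_B$.
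\begin{enumerate}
\item For $\nq=0$, $K(0)\geq0$ has a one-dimensional kernel. So $\nu\leq1$ just above $\mu_B=0$, where $\cN_S=1$ and $\cN_T=0$.
\item For $\nq=1$, $K$ has no kernel for $0\leq\mu<\mu_*$, by (a), \sect{chaos}, and \eq{Hardy}. At $\mu_*$ the kernel has dimension at most one. So again $\nu\leq1$ just above $\mu_B$, where $\cN_S=1$ and $\cN_T=0$.
\item Let $\nq>1$ be different from all $\nq_n$. Then $\mu_B$ is in neither tower. Equations~(\ref{eq:zeros}) and (\ref{eq:ST}) give $\cN_S=\cN_T+1$ at $\mu_B$. So the right sides of Eqs.~(\ref{eq:below}) and (\ref{eq:above}) agree there.
\end{enumerate}

If $\nq$ is one of the $\nq_n$, fix $\mu>\mu_B$ and lower $k$ slightly. We can avoid the countably many values for which $\nq=\nq_n$ or $\mu$ lies in a tower. The number $\cN_T$ does not change, and $\cN_S$ does not decrease, by Result 2. The number $\nu$ does not decrease either. To see this, let $\Gamma=(L+1)^{-1}$. Then $\nu$ is the negative index of the bounded operator $[1-(\mu+1)\Gamma]^2-2d\mu\,\Gamma X\Gamma$. This operator is norm continuous in $k>0$, because $\Gamma_k\leq\Gamma_{\tilde k}\leq(k/\tilde k)^2\Gamma_k$ for $\tilde k<k$. So \eq{above} at the lower momentum implies \eq{above} at $k$.

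By \sect{VT}, $\cN_T=n$ near $\mu=V_n$. There are three cases.
\begin{enumerate}
\item If $V_n<\mu_B$, take $\mu$ slightly below $V_n$. Equations~(\ref{eq:nu1}) and (\ref{eq:below}) give $\cN_S\geq n+1$, so $S_n<V_n$. Result 4 gives $S_{n+1}\geq\min(T_n,\mu_B)>V_n$.
\item If $V_n>\mu_B$, take $\mu$ slightly above $V_n$. Equations~(\ref{eq:nu1}) and (\ref{eq:above}) give $\cN_S\leq n+1$, so $S_{n+1}>V_n$. For $n\geq1$, Result 4 gives $S_n\leq\max(T_{n-1},\mu_B)<V_n$. For $n=0$, we have $S_0\leq\mu_B<V_0$.
\item If $V_n=\mu_B>0$, then $\nq>1$ by \eq{Hardy}. Also $T_{n-1}<\mu_B<T_n$, so Result 4 and \eq{S0} give $S_n<\mu_B<S_{n+1}$. If $V_n=\mu_B=0$, we have the stated exception $S_0=V_0=0<S_1$.
\end{enumerate}
This completes the proof of Result 3.

\section{Discussion}

\begin{enumerate}
\item The irregular orderings found in Ref.~\cite{NO2} also hold at all levels and in all dimensions. If the missing states are left out, the three $n$th normal modes obey
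\begin{align}
S_{n+1}<T_n<V_{n+1}\quad(\nq=0),\qquad V_n<S_{n+1}<T_n\quad(\nq=1).
\end{align}
The first relation is the glueball pattern $m_S<m_T<m_V$ of Ref.~\cite{BMT2}, and it contains the ground-state inequality of Ref.~\cite{BMT1}. It also excludes the inversion of the vector and tensor towers at large $d$ suggested by the WKB estimate of Ref.~\cite{CM}.

\item For $d=4$, the first reversal occurs just beyond the table of Ref.~\cite{NO2}. At $\nq=3$ the table gives $\mu_B=54<S_1=67.49<T_0=68.60$. At $\nq=5$ one has $\mu_B=150$, and the trial function $Z=x^4f^4$ gives
\begin{align}
T_0\leq\frac{8\,\Gamma(21/2)}{9\,\Gamma(3/2)\Gamma(9)}+\frac{19}{16}k^2<147 .
\end{align}
Hence $T_0<S_1<150$ there.

\item The same equations describe the Euclidean black hole, where $k$ is a Matsubara frequency and $\sqrt\mu$ is a screening mass. Our results therefore order the screening masses of the energy-momentum tensor. At nonzero Matsubara frequency, all of them exceed $\kappa/v_B$, the rate of spatial decay of the butterfly effect.

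\item Reference~\cite{NO2} did not find a scalar master variable free of the moving singular point, and it suggested that this point should be absent from a first-order system. The variable $H$ and the system (\ref{eq:system}) settle both points for all physical momenta.

\item For $d=3$, the scalar and vector equations are related by a Darboux transformation, whose role in pole-skipping was studied in Ref.~\cite{GV}. The relation (\ref{eq:K}) is of a different type. It involves the tensor equation as well, and it holds for every $d$.

\item We have not treated $0<\nq<1$, where $Q$ changes sign and \eq{H} is not of the form (\ref{eq:SL}). The identities we use are also specific to the Einstein equation without matter. We do not know whether the interlacing survives in charged solitons or at finite coupling.
\end{enumerate}

\appendix

\section{Zero modes of $K$}\label{sec:coupled}

For $\mu>0$, set $\zeta=N(\mu-L)\eta/(2\mu)$ and define $\chi_\eta=x^Nf\eta'$, $\chi_\zeta=x^Nf\zeta'$. The equation $K\eta=0$ becomes
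\begin{align}
\chi_\eta'=x^N\left[\left(\frac{k^2}{f}-\mu\right)\eta+\frac{2\mu}{N}\zeta\right],\qquad
\chi_\zeta'=x^N\left[\left(\frac{k^2}{f}-\mu\right)\zeta+2\mu_*X\eta\right].
\label{eq:coupled}
\end{align}
A zero mode is a solution for which $\eta$ and $\zeta$ lie in the domain of $L$. Both ends are regular singular points, and the coupling terms are subleading there. So each component has the exponents of $L$, and finite energy selects
\begin{align}
\eta,\zeta=O(1),\quad\chi_\eta,\chi_\zeta=O(x^d)\quad(x\to0),\qquad
\eta,\zeta,\chi_\eta,\chi_\zeta=O(f^{\nq/2})\quad(x\to1).
\label{eq:bc4}
\end{align}
Conversely, a solution with these properties is a zero mode. Below we write $\gamma=\kappa x^N=-f'/2$.

\subsection{From the scalar mode}

Take any solution of \eq{system}, and define $\eta,\zeta$ by \eq{etazeta}. Using \eq{PZ}, $P'=x^a(H-f\Phi)$, and $x\Lambda=N\gamma-\mu x$, one finds
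\begin{align}
\chi_\eta=\frac{\mu x^d}{N}\zeta-Z,\qquad \chi_\zeta=x^N\gamma\eta-Z .
\label{eq:rel1}
\end{align}
Equation~(\ref{eq:Z}) and the last identity in \eq{ids} give
\begin{align}
fZ'=-\gamma Z-\frac{x^N\Delta}{N}\zeta,\qquad \Lambda Z=X\left[\Delta(\eta-\zeta)-(d-2)\mu f\zeta\right].
\label{eq:rel2}
\end{align}
Differentiating \eq{rel1},
\begin{align}
Nf\chi_\eta'=x^N\left[(d\mu f+\Delta)\zeta+\kappa\mu x^d\eta\right]+x\Lambda Z,\qquad
Nf\chi_\zeta'=x^N\left[2N\mu_*Xf\eta+(\Delta+\kappa\mu x^d)\zeta\right].
\end{align}
Now eliminate $\Lambda Z$ and use $\Delta+\kappa\mu x^d=N(k^2-\mu f)$. The result is \eq{coupled}. So the scalar solutions form a two-dimensional subspace of the solutions of \eq{coupled}. By Eqs.~(\ref{eq:near0}) and (\ref{eq:near1}), a scalar normal mode gives a zero mode of $K$.

\subsection{To the tensor mode}

For any solution of \eq{coupled}, define
\begin{align}
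\hat\phi=\chi_\eta-\chi_\zeta+x^N\left(\gamma\eta-\frac{\mu x}{N}\zeta\right).
\label{eq:hatphi}
\end{align}
Differentiation gives
\begin{align}
\hat\jmath:=x^{-N}f\hat\phi'=k^2(\eta-\zeta)-\mu f\eta+\frac{\mu f}{N}\zeta+\kappa\chi_\eta-\frac{\mu x^{1-N}}{N}\chi_\zeta,
\qquad
\hat\jmath\,'=x^{-N}\left(\frac{k^2}{f}-\mu\right)\hat\phi .
\end{align}
Thus $L_{-N}\hat\phi=\mu\hat\phi$. The map $(\chi_\eta,\chi_\zeta)\mapsto(\hat\phi,\hat\jmath)$ is invertible at a generic $x$, so every tensor solution arises in this way. The kernel of \eq{hatphi} is then two-dimensional. By \eq{rel1} it contains the scalar solutions, so it consists of them.

We can now prove (a). For a zero mode, \eq{bc4} shows that $\hat\phi$ is regular and source-free. Such $\hat\phi$ span a space of dimension at most $e_T$. If $\hat\phi=0$, the zero mode comes from a scalar solution. By Eqs.~(\ref{eq:rel1}) and (\ref{eq:bc4}), this solution is source-free and obeys \eq{near1}.

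For $\nq\neq1$, \eq{near1} means that $H$ is principal. For $\nq=1$ and $\mu\neq\mu_*$, it gives $\Lambda(1)H(1)=cP(1)=0$, so $H$ is again principal. In these cases $\mu$ is a scalar normal mode. In the remaining case $\mu$ is the chaotic missing state, and $e_S=1$ by definition. The source-free solution is unique up to scale, so $\dim\ker K\leq e_S+e_T$.

\subsection{From the tensor mode}

Let $L_{-N}\phi=\mu\phi$ and $j=x^{-N}f\phi'$. Set
\begin{align}
\eta=j-\frac{\mu x^{1-N}}{N}\phi,\qquad \zeta=\kappa\phi-j .
\label{eq:fromT}
\end{align}
Then
\begin{align}
\chi_\eta=\left(k^2-\frac{\mu f}{N}\right)\phi-\frac{\mu x^d}{N}j,\qquad \chi_\zeta=\kappa x^{2N}j-(k^2-\mu f)\phi ,
\label{eq:chiT}
\end{align}
and one more differentiation gives \eq{coupled}. A tensor normal mode obeys \eq{bc4}, so it gives an element of $\ker K$. This element is nonzero for $\mu\neq\mu_B$, by \eq{BT} below.

\section{Slopes of the zero modes}\label{sec:slopes}

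For two solutions of \eq{coupled} with parameters $\mu_0$ and $\mu$, define
\begin{align}
\omega=\eta_0\chi_\zeta+\zeta_0\chi_\eta-\eta\chi_{\zeta_0}-\zeta\chi_{\eta_0},\qquad
\cB=\int_0^1x^N\left(\eta_0\zeta+\zeta_0\eta-\frac2N\zeta_0\zeta\right)dx .
\end{align}
Then $\omega'$ is $\mu_0-\mu$ times the integrand of $\cB$.

Let the first solution be a zero mode. Let the second be regular at the tip and tend to the first as $\mu\to\mu_0$. Then $\omega(1)=0$. The last two terms of $\omega$ vanish at $x=0$, since $\eta,\zeta=O(x^{2-d})$. Therefore
\begin{align}
\eta_0(0)\chi_\zeta(0)+\zeta_0(0)\chi_\eta(0)=(\mu-\mu_0)\,\cB .
\label{eq:omega}
\end{align}
Let $\cB_0$ be the limit of $\cB$ as $\mu\to\mu_0$. The zero mode obeys $(\mu_0-L)\eta_0=2\mu_0\zeta_0/N$ and $(\mu_0-L)\zeta_0=NdX\eta_0$. These give $\langle\eta_0,X\eta_0\rangle=2\mu_0\|\zeta_0\|^2/(N^2d)$, and hence
\begin{align}
\langle\eta_0,\partial_\mu K\,\eta_0\rangle=2\langle\eta_0,(\mu_0-L)\eta_0\rangle-2d\langle\eta_0,X\eta_0\rangle=\frac{2\mu_0}{N}\,\cB_0 .
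\end{align}
So we need only the sign of $\cB_0$. Define
\begin{align}
\lambda=2k^2-\frac{d\mu_0}{N}=\frac dN(\mu_B-\mu_0).
\end{align}

\begin{enumerate}
\item \textit{Tensor.} Use \eq{fromT} with the regular solution $\phi$, whose source is $A$. At $x=0$ one has $\eta_0=-\zeta_0=j_0$, $\chi_\eta=(k^2-\mu/N)A$, and $\chi_\zeta=-(k^2-\mu)A$. To leading order in $\mu-\mu_0$, the left side of \eq{omega} is $-\lambda j_0(0)A$. Equation~(\ref{eq:Green}) gives $-j_0(0)A\simeq(\mu-\mu_0)\|\phi_0\|^2$. Therefore
\begin{align}
\cB_0=\lambda\|\phi_0\|^2 .
\label{eq:BT}
\end{align}
This is positive for $\mu_0<\mu_B$, which proves (b).

\item \textit{Scalar.} Use \eq{etazeta} with the regular solution of \eq{system}. By \eq{rel1}, $\chi_\eta(0)=\chi_\zeta(0)=-A$. By Eqs.~(\ref{eq:norm}) and (\ref{eq:near0}), $\eta_0(0)+\zeta_0(0)=\lambda/(d-2)$. With \eq{AS}, this gives
\begin{align}
\cB_0=-\lambda\|H_0\|^2 .
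\end{align}
This is positive for $\mu_0>\mu_B$. The missing states have $\mu=\mu_B$, so every $S_n>\mu_B$ is a normal mode, and (c) follows.
\end{enumerate}

\end{document}
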